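# Friedman's Problem 41 has continuum many solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Friedman conjectured in 1975 that there is exactly one set of propositional formulas in which the connectives have their substitutional meaning. Prucnal proved existence by showing that Medvedev's logic is structurally complete. We refute uniqueness: there are $2^{\aleph_0}$ structurally complete intermediate logics with the disjunction property.

## 1. Introduction

Problem 41 of Friedman [4] conjectures that exactly one set $L$ of formulas in $\bot,\wedge,\vee,\to$ satisfies the following conditions.

- $\bot\notin L$.
- $\varphi\wedge\psi\in L$ iff $\varphi\in L$ and $\psi\in L$.
- $\varphi\vee\psi\in L$ iff $\varphi\in L$ or $\psi\in L$.
- $\varphi\to\psi\in L$ iff every substitution $\sigma$ with $\sigma\varphi\in L$ has $\sigma\psi\in L$.

For an intermediate logic, the third condition is the *disjunction property* and the fourth is *structural completeness*.

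**Previous results.** Prucnal [8, 9] proved that Medvedev's logic $\mathsf{ML}$ has both properties, and that it is the greatest intermediate logic that does. See [7] for a modern account. Every such logic contains the Kreisel–Putnam logic, which is not itself structurally complete [10]. To my knowledge, no second example was known.

Two recent results concern $\mathsf{ML}$ and Skvortsov's logic $\mathsf{Skv}$, both defined in Section 2.

**(A)** $\mathsf{Skv}\subsetneq\mathsf{ML}$ (Almeida and Knudstorp [1]).

**(B)** There is a computable sequence of formulas $\alpha_n$ such that $\alpha_n\in\mathsf{ML}$ iff the $n$-th Turing machine does not halt (Pawlowski [6, Theorem 6.3]; undecidability was proved independently in [1]).

Apart from textbook facts, these are the only results we assume.

**Theorem.** *There are intermediate logics $L^I$ for $I\subseteq\mathbb N$, and a computable sequence of formulas $\theta_k$, such that:*

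1. *each $L^I$ is structurally complete and has the disjunction property;*
2. *$\mathsf{Skv}\subseteq L^I\subseteq L^\emptyset=\mathsf{ML}$;*
3. *$\theta_k\in L^I$ iff $k\notin I$, and $L^J\subseteq L^I$ iff $I\subseteq J$.*

*In particular, Problem 41 has exactly $2^{\aleph_0}$ solutions.*

Section 7 deduces that the modal analogue, Problem 42, also has $2^{\aleph_0}$ solutions. The preprint [11] appears, from its title and bibliography, to refute uniqueness for that problem. Its text was not available to me, and I claim no priority for modal nonuniqueness.

**Method.** Iemhoff and Yang [5] prove structural completeness of team logics by combining a normal form with substitutions that realize its basic pieces. Lemma 3 extends this idea: flat formulas divide a team into parts, and a different substitution is applied on each part. Thus the models realizable by substitutions, which we call *exact*, are closed under products.

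We then construct formulas $\chi,\mu$ and a countermodel $G$ to $\mu$ with three properties.

- Finite team countermodels to $\chi$ and $\mu$ would give an infinite descent, so $\chi\in\mathsf{ML}$.
- All parts of $G$ are exact as soon as the logic under consideration omits $\chi$.
- A product of $G$ with a finite team model refutes $\chi$.

So the logic generated by $G$ under products omits $\chi$, and for that very reason is structurally complete.

## 2. Models and exactness

We write Kripke models upside down and add an inconsistent point. A *model* is a poset with least element $0$ and greatest element $1$, in which each variable is interpreted by a down-set containing $0$. Only $0$ supports $\bot$. Conjunction and disjunction are pointwise, and $w\models\varphi\to\psi$ iff every $w'\le w$ supporting $\varphi$ supports $\psi$.

A point *refutes* the formulas it does not support. A model supports or refutes whatever its point $1$ does. The *cone* at $w$ consists of the points below or equal to $w$.

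A *team model* is a model on $(\mathcal P(X),\subseteq)$ with $X\ne\emptyset$. Its size is $|X|$. The logic $\mathsf{Skv}$ consists of the formulas supported by all team models, and $\mathsf{ML}$ of those supported by all finite ones.

Write $[c]\varphi$ for $\neg\neg c\to\varphi$, and put $X_c=\{x:\{x\}\models c\}$. In a team model,
$$Z\models[c]\varphi\iff Z\cap X_c\models\varphi,\qquad Z\models\neg c\iff Z\cap X_c=\emptyset .$$

Write $w\equiv_0w'$ if the two points agree on $\bot$ and on the variables. Write $w\equiv_{m+1}w'$ if, in addition, each point below either one is $\equiv_m$ to a point below the other. Over finitely many variables, $\equiv_m$ has finitely many classes and coincides with agreement on formulas of implication depth at most $m$. Variables not mentioned in a construction are supported everywhere.

A *cover* is a monotone surjection $f$ with $f^{-1}(0)=\{0\}$ such that every $v\le f(w)$ equals $f(w')$ for some $w'\le w$. Pulling back a valuation along a cover preserves all formulas. Products of covers are covers.

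Call a bounded poset *stemmed* if it has a least nonzero element $o$. The finite case of the next lemma is well known.

**Lemma 1.** *Every well-founded stemmed poset is covered by some $\mathcal P(X)$. If the poset is finite, $X$ can be finite.*

*Proof.* By induction on $x\ge o$, we construct a cover $f_x$ of the cone at $x$ by some $\mathcal P(X_x)$, sending singletons to $o$. For $x=o$, let $X_o$ be a singleton.

For $x>o$, let $X_x$ be the disjoint union of the sets $Y_y=X_y\sqcup\{r_y\}$, for $o\le y<x$. Put $f_x(\emptyset)=0$ and $f_x(X_x)=x$. For any other $Z$, put $f_x(Z)=\max(o,f_y(Z\cap X_y))$ if the complement of $Z$ lies in a single $Y_y$, and $f_x(Z)=o$ otherwise.

This map is monotone and sends singletons to $o$. Below $X_x$, the value $y$ is reached by deleting $r_y$. Below any other nonempty $Z$, the required values are reached by shrinking $Z\cap X_y$, or by passing to a singleton or to $\emptyset$. ∎

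A *combination* of $M_1,\dots,M_k$ is a model on the product poset in which each variable $p$ is defined by an expression $E_p$. This expression is built with binary "and" and "or" from conditions of the form $w_i\models\psi$. The family $(E_p)$ is the *recipe*.

Substitution instances of a model are combinations with $k=1$. Combinations of team models are team models. Every finite team model is a combination of team models of size one.

The next lemma is a Feferman–Vaught type normal form.

**Lemma 2.** *In a combination, every formula $\varphi$ is defined by such an expression $E_\varphi$. It is computable from $\varphi$ and the recipe, and does not depend on the $M_i$.*

*Proof.* The cases $\bot,\wedge,\vee$ are immediate. For an implication, put the antecedent in disjunctive form and the consequent in conjunctive form. It then suffices to express that
$$\bigwedge_{i\le k}(w'_i\models\varphi_i)\ \Longrightarrow\ \bigvee_{i\in I}(w'_i\models\psi_i)$$
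holds for all $w'\le w$, where $I\neq\emptyset$. This is so iff $w_i\models\varphi_i\to\psi_i$ for some $i\in I$. ∎

Hence combinations of combinations are combinations. Also, a cone at a nonzero point of a combination is a combination of cones at nonzero points of the factors, since factors with zero coordinate can be deleted.

A model $M$ is *$L$-exact* if, for every finite set $\Sigma$ of formulas, there is a substitution $\sigma$ such that
$$M\models\varphi\iff\sigma\varphi\in L\qquad(\varphi\in\Sigma).$$

**Lemma 3.** *Let $L\supseteq\mathsf{Skv}$ be an intermediate logic with the disjunction property. Combinations of $L$-exact models are $L$-exact. So are all finite stemmed models.*

*Proof.* Let $M$ be a combination of exact models $M_i$, and fix $\Sigma$. Choose $\sigma_i$ witnessing the exactness of $M_i$ for the finitely many formulas $\psi$ occurring in the expressions $E_\varphi$, $\varphi\in\Sigma$. Choose classically satisfiable, exclusive and exhaustive formulas $c_1,\dots,c_k$ whose variables occur in none of these $\sigma_i\psi$.

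Turn each expression $E$ into a formula $E^\circ$ by replacing the condition $w_i\models\psi$ with $[c_i]\sigma_i\psi$. Put $\sigma p=E_p^\circ$. Applying Lemma 2 to $\mathcal P(X)=\prod_i\mathcal P(X_{c_i})$ shows that $\sigma\varphi\leftrightarrow E_\varphi^\circ$ belongs to $\mathsf{Skv}$.

Substituting constants that make $c_i$ true shows that $[c_i]\sigma_i\psi\in L$ iff $\sigma_i\psi\in L$, that is, iff $M_i\models\psi$. By the disjunction property, $E_\varphi^\circ\in L$ iff $M\models\varphi$. This proves the first claim.

Team models of size one are exact, by substituting constants. The second claim therefore follows from the first and Lemma 1. ∎

We also use Friedman's translation. Let $\varphi^e$ result from $\varphi$ by replacing $\bot$ with $e$ and each variable $p$ with $p\vee e$. Then $e$ implies $\varphi^e$.

If $w$ refutes $e$, its *$e$-slice* is the model consisting of the points $w'\le w$ that refute $e$, together with a new $0$. By induction on $\varphi$,
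$$w\models\varphi^e\iff\text{the $e$-slice of $w$ supports }\varphi. \tag{1}$$
Designated compound formulas may be treated as variables in this translation.

In particular, let $y$ and $Y\neq\emptyset$ be disjoint teams. Suppose a subteam of $y\cup Y$ refutes $e$ iff it contains $y$ and meets $Y$. Then the $e$-slice of $y\cup Y$ is a team model on $Y$.

## 3. The formulas χ and μ

Fix a variable $s$. For a finite set $\Gamma$ of formulas, put
$$\chi=\chi(\Gamma)=\bigwedge\Gamma\to s .$$
The other variables introduced in this section are *reserved* and must not occur in $\Gamma$.

The four conjunctions of literals in two reserved variables are called $S_*,S_0,S_1,S_2$. They divide a team model into four *sorts* $X_*,X_0,X_1,X_2$. Numerical sorts are read modulo 3. For a set $J$ of sorts, $[J]\varphi$ means $[\bigvee_{i\in J}S_i]\varphi$.

We reserve $c,d,q$ and the following variables, each with a *scope*.

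| Variable | Scope |
|---|---|
| $\ell_k$, for $0\le k\le5$ | $\{k\}$ |
| $t_k$, for $k$ modulo 3 | $\{k\}$ |
| $\kappa$ | $\{0,1,2\}$ |
| $\gamma_k,\nu_k,b_k$, for $1\le k\le3$ | $\{*,k,k+1\}$ |

Below, a variable $p$ of scope $J$ abbreviates $[J]p$, and is treated as a variable in translations. Its support therefore depends only on the part of a team in the sorts $J$. Put
$$e_k=\neg S_*\vee\ell_k\vee\ell_{k+1}\vee\ell_{k+2}\quad(0\le k\le3),\qquad e=e_3\vee\nu_3,$$
$$N=\big(\gamma_1\leftrightarrow(\neg c\to\gamma_1)\big)\wedge\big(\nu_1\leftrightarrow(\gamma_1\vee\neg c)\big)\wedge\big(b_1\leftrightarrow(\gamma_1\vee[c]d)\big).$$

Let $\Delta_0$ consist of the following formulas.

- **(M1)** $\big([\{k,k+1\}]\kappa\wedge(\kappa\to e_k\vee b_k)\big)\to\ell_k\vee\ell_{k+1}\vee b_k\vee t_{k+2}$, for $k=1,2,3$.
- **(M2)** $\kappa\to\big((\xi_k\vee e_k)\leftrightarrow(\xi_{k+1}\vee e_k)\big)$, for $k=1,2$ and $\xi\in\{\gamma,\nu,b\}$.
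- **(M3)** $\kappa\to N^{e_0}$.
- **(M4)** $\kappa\to((q\to s)\to b_3)^e$.

Finally, put
$$g^\dagger=\kappa\to(q\to g)^e,\qquad \Delta=\Delta_0\cup\{g^\dagger:g\in\Gamma\},$$
$$\zeta=t_0\vee t_1\vee t_2\vee(\kappa\to e_0\vee b_1),\qquad \mu=\mu(\Gamma)=\bigwedge\Delta\to\zeta .$$

Informally, (M3) identifies a powerset at one end of a chain of six auxiliary sets. Axioms (M1) and (M2) carry it to the other end, where it must refute $\chi$.

**Proposition 4.** *If a finite team model refutes $\mu$, then a smaller team model refutes $\chi$.*

*Proof.* Passing to a subteam, assume that the model supports $\Delta$ and refutes $\zeta$. Then $X_i$ refutes $t_i$ for $i=0,1,2$. Choose a minimal team
$$Q=z\cup y_0\cup y_1\cup y_2$$
that supports $\kappa$ and refutes $e_0\vee b_1$. Its four parts have sorts $*,0,1,2$. Call a set $y_k$ *minimal* if it is minimal among the teams refuting $\ell_k$. Since $b_1$ does not depend on sort 0, $y_0$ is minimal.

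Apply (M1) with $k=1$ to $z\cup y_1\cup y_2\cup X_0$. We obtain a subteam that supports $\kappa$ and refutes $e_1\vee b_1$. By the choice of $Q$, it has the form $z\cup y_1\cup y_2\cup y_3$. Shrink $y_3$ to be minimal.

Let $z'\subseteq z$ be nonempty, and let $y_i'\subseteq y_i$ refute $\ell_i$ for $i=1,2$. By (M2),
$$z'\cup y_1'\cup y_2'\text{ refutes }b_1\iff z'\cup y_2'\cup y_3\text{ refutes }b_2. \tag{2}$$
The right side does not involve $y_1'$. So $y_1$ is minimal, by the choice of $Q$.

Next apply (M1) with $k=2$ to $z\cup y_2\cup y_3\cup X_1$. By (2), the choice of $Q$ and the minimality of $y_3$, the resulting subteam has the form $z\cup y_2\cup y_3\cup y_4$. Shrink $y_4$ to be minimal. By (M2), the right side of (2) holds iff $z'\cup y_3\cup y_4$ refutes $b_3$. This condition does not involve $y_2'$, so $y_2$ is minimal too. Finally, (M1) with $k=3$, applied to $z\cup y_3\cup y_4\cup X_2$, supplies a minimal $y_5$.

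We now have minimal sets $y_0,\dots,y_5$, and the union of any three consecutive ones supports $\kappa$. By (M2), for nonempty $Z\subseteq X_*$,
$$\text{whether }Z\cup y_k\cup y_{k+1}\text{ refutes }\xi_k\text{ does not depend on }k\in\{1,2,3\}. \tag{3}$$

The $e_0$-slice of $X_*\cup y_0\cup y_1\cup y_2$ is a team model on $X_*$, and it supports $N$ by (M3). Work in this slice. Let $Y$ be the set of elements whose singletons support $c$. Since $z$ refutes $b_1$, it refutes $\gamma_1$, and $Y$ refutes $d$.

Choose a minimal team $w$ refuting $\gamma_1$. The three conjuncts of $N$ give the following.

- $w\cap Y=\emptyset$, and a subteam of $w\cup Y$ refutes $\gamma_1$ iff it contains $w$.
- Such a subteam refutes $\nu_1$ iff it contains $w$ and meets $Y$.
- $w\cup Y$ refutes $b_1$.

Return to the original model. By (3), the $e$-slice of $Y\cup w\cup y_3\cup y_4\cup y_5$ is a team model on $Y$ that refutes $b_3$. By (1), it supports $(q\to s)\to b_3$ and all $q\to g$ for $g\in\Gamma$. Hence it refutes $\chi$. ∎

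## 4. A countermodel that hides its input

Throughout this section, assume that $\chi$ is a classical tautology.

### Inputs

Let $V$ consist of the variables of $\chi$, the variable $q$, and a new variable $b$. An *input* is a model over $V$ that supports $q\leftrightarrow\bigwedge\Gamma$ and $b\leftrightarrow\chi$, and refutes $b$. Every countermodel to $\chi$ has a substitution instance that is an input.

A point of an input has *state* 0 if it is $0$, state 1 if it is nonzero and supports $b$, and state 2 otherwise. By Glivenko's theorem, $\neg\neg b$ holds. Hence every state smaller than that of a given point occurs below it.

An input $D$ is *$m$-universal* if every point of every input is $\equiv_m$ to a point of $D$.

A finite $m$-universal input $D_m$ can be computed from $\Gamma$ and $m$. Take $m'>m$ exceeding the depths of the formulas defining inputs. By decidability and the finite model property of intuitionistic logic, we can find finite representatives of all $\equiv_{m'}$-classes of inputs. Identify their zeros and add a new top refuting the variables of $\chi$. Interpret $q$ and $b$ by their defining equivalences.

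Applying the same construction to all finite inputs gives a well-founded input $D_\infty$ that is $m$-universal for every $m$.

### The model $G(D,K)$

Let $D,K$ be inputs. Let $B_1,B_2$ be copies of $D$, and let $B_3=K$. Form the ordered sums
$$C=\{0\}<\{o\}<B_1<B_2<\{1\},\qquad R=\{0\}<\{o\}<B_1<B_2<B_3 .$$
Define a cover $\rho:C\times K\to R$ by
$$\rho(u,Z)=\begin{cases}Z\in B_3&\text{if }u=1,\\ o&\text{if }u=0\text{ and }Z\ne0,\\ u&\text{otherwise.}\end{cases}$$

On $R$ we define *signals* on four *tracks*. For $j=1,2,3$, a point $x$ refutes

- $\gamma^j$ iff $x\ge0_{B_j}$;
- $\nu^j$ iff $x>0_{B_j}$;
- $p^j$, for $p\in V$, iff some $x'\le x$ in $B_j$ refutes $p$.

No signal on track 4 is ever refuted.

Take *letters* $y_k^j$ for $0\le k\le5$ and $1\le j\le4$. The letter $y_k^j$ has track $j$ and sort $k$ modulo 3. For $i=0,1,2$, let $H_i$ be the poset
$$0<o<(\text{the antichain of letters of sort }i)<1 .$$
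Put $H=H_0\times H_1\times H_2$. For $h\in H$ and a letter $y$, the notation $h\ge y$ refers to the coordinate of $h$ in the sort of $y$. Let $T_k^j\in H$ have coordinates $y_k^j,y_{k+1}^j,y_{k+2}^j$.

The model $G(D,K)$ has the poset $(C\times K)\times H$, where $C\times K$ is the coordinate of sort $*$. Each of the two sort variables is supported iff the two coordinates whose sort formulas negate it are zero. Then $[J]$ restricts a point to the coordinates in $J$, and $\neg S_*$ says that its $*$-coordinate is zero.

At $(u,Z,h)$, with $x=\rho(u,Z)$, the other variables are interpreted as follows.

| Variable | Refuted iff |
|---|---|
| $\ell_k$ | $h\ge y_k^j$ for some $j$ |
| $t_i$ | $h_i=1$ |
| $\kappa$ | $h$ is above letters of two different tracks, or $h\ge T_0^j$ for some $j\ne3$ |
| $\xi_k$, for $\xi\in\{\gamma,\nu,b\}$ | for some $j$: $h\ge y_k^j$, $h\ge y_{k+1}^j$, and $x$ refutes $\xi^j$ |
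| $p\in V$ | for some $j$: $h\ge T_3^j$ and $x$ refutes $p^j$ |
| $c$ | $h\ge T_0^3$ and $u\ne0$ |
| $d$ | $h\ge T_0^3$ and $Z$ refutes $b$ |

Each scoped variable depends only on its scope, so the abbreviations of Section 3 do not change its value.

Regard $C$ as a model for the signals of tracks 1 and 2, together with a variable refuted only at $1$. Give $H_i$ a variable for each nonempty down-set. Then $G(D,K)$ is a combination of $C,K,H_0,H_1,H_2$, with a recipe using only variables and constants.

**Proposition 5.** *$G(D,K)$ supports $\Delta$ and refutes $\zeta$.*

*Proof.* The top refutes each $t_i$. The point $(1,1,T_0^3)$ supports $\kappa$ and refutes $e_0\vee b_1$. So $\zeta$ is refuted.

For (M1), suppose a point supports $[\{k,k+1\}]\kappa$ and refutes the consequent. Its numerical coordinates are $y_k^j,y_{k+1}^j,1$ for some $j$, and $x$ refutes $b^j$. Lowering the last of these to $y_{k+2}^j$ gives a point that supports $\kappa$ and refutes $e_k\vee b_k$.

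A point that supports $\kappa$ and refutes $e_k$ has $h=T_k^j$ for some $j$. For $k=1,2$, both $\xi_k$ and $\xi_{k+1}$ then read the signal $\xi^j$. This gives (M2).

For $k=0$ we must have $j=3$, and the $e_0$-slice is a cone of $C\times K$. In it, $\neg c$ says $Z=0$ and $\neg\neg c$ says $u=0$. The variables $\gamma_1,\nu_1,b_1$ are refuted iff $u=1$ and $Z$ has state at least $0,1,2$, respectively. So $N$ holds, giving (M3).

Finally, suppose a point supports $\kappa$ and refutes $e$. Then $h=T_3^j$ with $j\le3$, and $x>0_{B_j}$. Its $e$-slice covers a cone of $B_j$: apply $\rho$, and send points above $B_j$ to the top of $B_j$. This map preserves the variables in $V$, and $b_3$ reads $b$. Since $B_j$ is an input, (M4) and every $g^\dagger$ with $g\in\Gamma$ hold. ∎

The next proposition is the central step. Whatever can be observed about $K$ on track 3 can also be observed on track 2.

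**Proposition 6.** *Let $D,D'$ be $m$-universal inputs and let $K,K'$ be any inputs. Choose $Z_0,Z_1,Z_2\in K'$ of states $0,1,2$. Then the tops of $G(D,K)$ and $G(D',K')$ are $\equiv_m$. Moreover, every point of $G(D,K)$ is $\equiv_m$ to a point of $G(D',K')$ of the form $(u,Z_i,h)$.*

*Proof.* In Steps 1–3, assume $D'=D$.

**Step 1: points that see only the state.** Suppose $u\ne1$ or $h\not\ge T_3^3$. Below $(u,Z,h)$, the valuation depends on the $K$-coordinate only through its state. So if $Z\in K$ and $Z'\in K'$ have the same state, then $(u,Z,h)$ and $(u,Z',h)$ are equivalent at every depth.

**Step 2: changing tracks.** Suppose a coordinate of $h$ equals $y_k^3$, where $k\in\{3,4,5\}$. We show that, in $G(D,K)$,
$$(1,Z,h)\equiv_m(u',0,h')\quad\text{for some }u'\in B_2\text{ and }h'\in H. \tag{4}$$

Call the sort of $y_k^3$ *pinned* and the other two numerical sorts *free*. For $j=2,3$, let $P_j$ consist of the pairs $(x,h)\in R\times H$ such that $x\le1_{B_j}$ and the pinned coordinate of $h$ is at most $y_k^j$.

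No such $h$ is above any $T_0^l$. Hence $c,d$ are supported, and the second clause for $\kappa$ never applies. The valuation depends on $(u,Z)$ only through $\rho(u,Z)$. Since $\rho$ is a cover, we may compute equivalence in $P_2$ and $P_3$.

For $x\ne0$, let the *level* $\lambda_l(x)$ be the number of signals among $\gamma^l,\nu^l,b^l$ that $x$ refutes. Put $\lambda_l(0)=-1$. The level determines these three signals, and it has the following properties.

- Every level smaller than $\lambda_l(x)$, down to $-1$, occurs below $x$.
- $\lambda_1\ge\lambda_l$ for every $l$.
- If $l<j$, all five levels occur below the block $B_j$, and $\lambda_l=3$ on $B_j$.
- If $l>j$, then $\lambda_l(x)=0$ for all nonzero $x\le 1_{B_j}$.

Fix $j,j'\in\{2,3\}$. Consider pairs of tracks $(l,l')$ such that either $l<j$ and $l'<j'$, or $l>j$ and $l'>j'$. Call $x,x'$ *$r$-matched over $(l,l')$* in either of these cases:

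- $x\in B_j$, $x'\in B_{j'}$, and they are $\equiv_r$ as points of these inputs;
- $x$ and $x'$ lie below the blocks $B_j$ and $B_{j'}$ respectively, and $\lambda_l(x)=\lambda_{l'}(x')$.

By the properties of levels, $(r+1)$-matched pairs satisfy the back-and-forth condition with respect to $r$-matched pairs.

Call $h$ *wide* if both its free coordinates are $1$, and *narrow* otherwise. For narrow $h$, pick a free coordinate different from $1$. Choose a track $l\ne j$ such that this coordinate, if it is a letter, has track $j$ or $l$. Call $l$ the *other track* of $h$.

Permutations of the tracks act on $H$. In the following claims, $(x,h)\in P_j$.

*Claim A. Let $h$ be narrow with other track $l$. Let $\tau$ be a permutation with $\tau j=j'$ and $\tau l=l'$. If $x,x'$ are $r$-matched over $(l,l')$, then $(x,h)\equiv_r(x',\tau h)$.*

Below $h$, a variable that reads a signal using the pinned coordinate can read only track $j$. The only other variables that read signals are the $\xi_i$ using both free coordinates, and these can read only tracks $j$ and $l$. So the two points agree on variables. A move to $(x_1,h_1)$ is answered by $(x_1',\tau h_1)$, where $x_1'$ is matched to $x_1$. The other direction is symmetric. Induction on $r$ proves the claim.

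*Claim B. Let $h$ be wide and $\tau j=j'$. If $x,x'$ are $r$-matched over $(1,1)$, then $(x,h)\equiv_r(x',\tau h)$.*

The variables $\xi_i$ using both free coordinates are determined by track 1, because $\lambda_1$ is the largest level. All other variables that read signals can read only track $j$. So the points agree on variables.

Proceed by induction on $r$, and consider a move to $(x_1,h_1)$. If $h_1$ is wide, use a matched response and the induction hypothesis.

Otherwise, let $l$ be the other track of $h_1$. Put $l'=1$ if $l<j$, and $l'=4$ if $l>j$. There is an $x_1'\le x'$ that is $(r-1)$-matched to $x_1$ over $(l,l')$:

- If $x_1\in B_j$, use the equivalence of $x$ and $x'$ inside the inputs.
- If $x_1$ is below $B_j$ and $l'=1$, use $\lambda_l(x_1)\le\lambda_1(x)=\lambda_1(x')$.
- If $x_1$ is below $B_j$ and $l'=4$, take $0$ or $o$ according as $x_1$ is zero or not.

Choose a permutation $\tau'$ with $\tau'j=j'$ and $\tau'l=l'$. Since $h$ is wide, $\tau'h_1\le\tau h$. By Claim A, $(x_1',\tau'h_1)$ answers the move. The other direction is symmetric, so Claim B follows.

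Since $D$ is $m$-universal, $Z\in B_3$ is $\equiv_m$ to some $u'\in B_2$ as points of inputs. Now (4) follows from Claim A or Claim B with $j=3$ and $j'=2$. In the narrow case, take $l'\in\{1,4\}$ as above.

**Step 3: the top of $H$.** Let $Z\in K$ and $Z'\in K'$ have the same state. We prove $(1,Z,1)\equiv_r(1,Z',1)$ by induction on $r\le m$.

Both points refute every $\xi_k$, through track 1. Each refutes $p\in V$ iff $D$ does, by universality. They clearly agree on the remaining variables.

Consider a move to $(u,Y,h)$, and choose $Y'\le Z'$ with the same state as $Y$. If Step 1 applies, or if $u=1$ and $h=1$, answer with $(u,Y',h)$.

Otherwise, $u=1$ and $T_3^3\le h\ne1$. So some coordinate of $h$ is a letter $y_k^3$ with $k\ge3$. By (4) and Step 1, the chosen point is $\equiv_m$ to a point $(u',0,h')$ of $G(D,K')$. That point lies below $(1,Z',1)$ and answers the move. The other direction is symmetric.

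Steps 1–3 cover all points, so the proposition holds when $D'=D$.

**Step 4: changing $D$.** The inputs $D$ and $D'$ realize the same $\equiv_m$-classes. In the corresponding models $C$ and $C'$, match $0,o,1$ with themselves. Match points of $B_j$ with $\equiv_r$ points of $B_j'$, for $r\le m$.

Matched points agree on variables, and every move into a lower block can be answered. By induction, matched points are $\equiv_r$ in $C$ and $C'$. Since the recipe of $G$ uses only variables and constants, replacing the $C$-coordinate by an $\equiv_m$ point preserves $\equiv_m$ in $G$. ∎

## 5. A self-reproducing formula

We now choose $\Gamma$ so that $\chi$ simulates $\mu$, although $\mu$ is itself built from $\Gamma$. The construction follows the usual pattern of a self-reproducing program: an interpreter, its code, and a rule that copies the code. Compare the self-simulating tilings of [3].

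**Proposition 7.** *From a formula $\delta$ one can compute $\Gamma$ such that:*

1. *every team model refuting $\delta$ has a substitution instance refuting $\chi$;*
2. *if a team model $M$ supports $\Delta$ and refutes $\zeta$, then some combination of $M$ with team models of size one refutes $\chi$;*
3. *if a finite team model supports all substitution instances of $\delta$ and refutes $\chi$, then a strictly smaller team model refutes $\mu$.*

*Proof.* Rename the variables of $\delta$ to be fresh. All variables introduced below are fresh and not reserved. Choose classically satisfiable, exclusive and exhaustive formulas $I,A,B$ in two variables.

Let $r$ be a parameter, to be fixed later. An *instruction* is a quadruple $\beta=(\beta_0,\beta_1,\beta_2,\beta_3)$ of $r$-bit numbers. Take a tuple $\bar x$ of $4r$ variables. Each element of a team model *carries* the instruction given by the values of $\bar x$ on its singleton.

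With a further tuple $\bar\varepsilon$ of $4r$ variables, put
$$F(\bar\varepsilon)=\Big(\delta\wedge\big(\neg(A\wedge(\bar x\leftrightarrow\bar\varepsilon))\vee\neg(B\wedge(\bar x\leftrightarrow\bar\varepsilon))\big)\Big)\to s .$$
Here $\bar x\leftrightarrow\bar\varepsilon$ is the conjunction of the coordinatewise equivalences. Let $F(\beta)$ result from substituting the bits of $\beta$, as constants, for $\bar\varepsilon$. Suppose a team supports $\delta$ and $F(\beta)$ and refutes $s$. Then it contains an $A$-element and a $B$-element carrying $\beta$.

Call a variable *global* if it occurs in $F(\bar\varepsilon)^\dagger$ or $\zeta$ and is not in $\bar\varepsilon$. For each global $p$, take a new variable $\hat p$. Take three more variables $w_1,w_2,w_3$. List the following *tests* as $\pi_0,\pi_1,\dots$:
$$w_1\leftrightarrow(w_2\circ w_3)\ \ (\circ\in\{\wedge,\vee,\to\}),\qquad w_1\leftrightarrow\bot,\qquad w_1,\qquad w_1\leftrightarrow p\ \ (p\text{ global}).$$
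There are $O(r)$ tests, hence fewer than $2^r$ when $r$ is large.

Put $f=\neg I\vee\neg A$ and $f'=f\vee\neg B$. Let $\langle\varphi\rangle$ result from $\varphi$ by the simultaneous replacements
$$\bot\mapsto f,\qquad w_i\mapsto w_i\vee f,\qquad p\mapsto[I]\hat p\vee f\ \ (p\text{ global}),\qquad \varepsilon_k\mapsto[A]x_k\vee f .$$
Let $a$ be an $A$-element and suppose $X_I\neq\emptyset$. By (1), $X_I\cup\{a\}$ supports $\langle\varphi\rangle$ iff $\varphi$ holds in the following team model on $X_I$:

- each global $p$ is read as $\hat p$;
- $\bar\varepsilon$ is read as the instruction of $a$;
- a nonempty $Z$ supports $w_i$ iff $Z\cup\{a\}$ does in the original model.

For $C\in\{A,B\}$, put $\mathrm{One}_C=\bigwedge_k([C]x_k\vee[C]\neg x_k)$. It says that all $C$-elements of a team carry the same instruction. Let $\mathrm{Op}_n$ be $[A]$ applied to the conjunction of literals expressing $\beta_0=n$. Writing $x_{i,k}$ for bit $k$ of field $i$, put
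$$\mathrm{Eq}_{ij}=\bigwedge_{k}\Big(([A]x_{i,k}\wedge[B]x_{j,k})\vee([A]\neg x_{i,k}\wedge[B]\neg x_{j,k})\Big).$$

The *interpreter* $U$ consists of the following formulas.

- **(U1)** $(\neg B\wedge\mathrm{One}_A\wedge\mathrm{Op}_n)\to\langle\pi_n\rangle$, for each test $\pi_n$.
- **(U2)** $(\neg B\wedge\mathrm{One}_A)\to\langle F(\bar\varepsilon)^\dagger\rangle$.
- **(U3)** $(\mathrm{One}_A\wedge\mathrm{One}_B\wedge\mathrm{Eq}_{ij})\to\big(([\neg B]w_i\vee f')\leftrightarrow([\neg A]w_j\vee f')\big)$, for $i,j\in\{1,2,3\}$.
- **(U4)** $(\delta\wedge[I]\hat\zeta)\to s$, where $\hat\zeta$ is $\zeta$ with each $p$ replaced by $\hat p$.

Put
$$\Phi=\bigwedge\Delta_0\wedge\bigwedge_{g\in U}g^\dagger .$$
For fixed $\delta$, the length of $\Phi$ is $O(r^2)$. We can therefore find $r$ so large that the subformulas of $\Phi$ and the global variables receive distinct numbers $\#\varphi<2^r$.

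The *program* $P$ contains the following instructions, with a test standing for its number:

- $(w_1\leftrightarrow(w_2\circ w_3),\ \#(\varphi\circ\psi),\ \#\varphi,\ \#\psi)$, for each subformula $\varphi\circ\psi$ of $\Phi$;
- $(w_1\leftrightarrow\bot,\ \#\bot,\ \#\bot,\ \#\bot)$;
- $(w_1,\ \#\Phi,\ \#\Phi,\ \#\Phi)$;
- $(w_1\leftrightarrow p,\ \#p,\ \#p,\ \#p)$, for each global $p$.

Define $\Gamma=U\cup\{F(\beta):\beta\in P\}$. It contains no reserved variable, and
$$\bigwedge\Delta\ \text{ is equivalent to }\ \Phi\wedge\bigwedge_{\beta\in P}F(\beta)^\dagger. \tag{5}$$

*Proof of 1.* Substitute constants making $I$ true, and substitute $\delta$ for $s$. Then $f$ and $f'$ hold everywhere, so (U1)–(U3) hold. The remaining members of $\Gamma$ hold because their antecedents contain $\delta$. The variable $s$ is refuted.

*Proof of 2.* Let $M$ be a team model on $X$. Add elements $a_\beta,b_\beta$ for $\beta\in P$. Interpret the sort variables and $\bar x$ so that $X_I=X$, and so that $a_\beta$ is an $A$-element and $b_\beta$ a $B$-element, both carrying $\beta$. A team supports one of these variables iff all its singletons do. Further, set:

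- $Z\models\hat p$ iff $Z\cap X\models_M p$;
- $Z\models w_i$ iff $Z\cap X\models_M\varphi$ whenever an added element of $Z$ carries an instruction with $\beta_i=\#\varphi$;
- $Z\models s$ iff $Z$ omits an added element or $Z\cap X\models_M\zeta$.

This is a combination of the required kind, and it refutes $s$. The definition of $s$ gives (U4) and every $F(\beta)$ with $\beta\in P$.

A team supporting $\mathrm{One}_C$ has at most one $C$-element. So (U3) follows from the definition of the $w_i$. In the slice belonging to $a_\beta$, the variable $w_i$ has the value in $M$ of the formula numbered $\beta_i$, and the global variables have their values in $M$. Hence (U1) and (U2) follow from (5) and the definition of $P$. So the combination refutes $\chi$.

*Proof of 3.* Pass to a subteam that supports $\Gamma$ and refutes $s$. It supports $\delta$, so for each $\beta\in P$ it contains an $A$-element $a_\beta$ and a $B$-element $b_\beta$ carrying $\beta$. By (U4), $X_I$ refutes $\hat\zeta$. Thus $X_I$ is a nonempty proper subset.

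For $\beta\in P$ and $i\in\{1,2,3\}$, consider the down-set
$$\{\emptyset\}\cup\{Z\subseteq X_I:Z\cup\{a_\beta\}\models w_i\}.$$
By (U3), it equals the analogous set for $b_{\beta'}$ and $w_j$ whenever $\beta_i=\beta'_j$. So it depends only on the number $\beta_i$. Call it $W(\beta_i)$.

Define a team model on $X_I$ by interpreting each numbered variable $p$ as $W(\#p)$. By (U1) and induction, each subformula $\varphi$ of $\Phi$ has the value $W(\#\varphi)$. Also by (U1), $\Phi$ holds, and each global $p$ has the value of $\hat p$. By (U2), $F(\beta)^\dagger$ holds for every $\beta\in P$. So this model supports $\Delta$ by (5), and it refutes $\zeta$. ∎

**Corollary 8.** *If $\delta$ is a classical tautology, so is $\chi$. Moreover, $\chi\in\mathsf{ML}$ iff $\delta\in\mathsf{ML}$.*

*Proof.* No team model is smaller than one of size one, so the first claim follows from Proposition 7(3). If $\delta\in\mathsf{ML}$, Propositions 7(3) and 4 show that $\chi$ has no smallest finite team countermodel, and hence none. The converse is Proposition 7(1). ∎

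## 6. Proof of the theorem

By (A), fix $\eta\in\mathsf{ML}\setminus\mathsf{Skv}$. With $\alpha_n$ from (B) and a fresh variable $v$, put
$$\delta_n=(\eta\wedge\alpha_n)\vee v\vee\neg v .$$
Each $\delta_n$ is a classical tautology. Both $\mathsf{Skv}$ and $\mathsf{ML}$ have the disjunction property. So $\delta_n\notin\mathsf{Skv}$, and $\delta_n\in\mathsf{ML}$ iff machine $n$ does not halt.

Apply Proposition 7 to $\delta_n$, obtaining $\Gamma_n$ and $\chi_n$. By Corollary 8, Section 4 applies to $\chi_n$, and
$$\chi_n\in\mathsf{ML}\iff\text{machine $n$ does not halt}. \tag{6}$$

By Proposition 7(1), there is a team model $K_n$ that is an input for $\chi_n$. By Lemma 1, $G(D_\infty,K_n)$ is covered by a team model $G_n$. Here and below, $D_\infty$ and $D_m$ are those belonging to $\Gamma_n$.

For $J\subseteq\mathbb N$, let $\mathcal C_J$ be the class of all combinations of

- team models of size one, and
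- cones at nonzero points of the models $G_n$ with $n\in J$.

Let $L_J$ be the set of formulas supported by all members of $\mathcal C_J$.

The class $\mathcal C_J$ consists of team models and contains all finite ones. It is closed under combinations, hence under substitution instances, and under cones at nonzero points. So $L_J$ is an intermediate logic with $\mathsf{Skv}\subseteq L_J\subseteq L_\emptyset=\mathsf{ML}$.

**Proposition 9.** *Each $L_J$ has the disjunction property and is structurally complete. If $n\in J$, then $\chi_n\notin L_J$.*

*Proof.* Given $M_1,M_2\in\mathcal C_J$, form the combination in which a variable holds iff it holds in both coordinates. It has $M_1$ and $M_2$ as cones. This gives the disjunction property.

Let $n\in J$. By Propositions 5 and 7(2), a member of $\mathcal C_J$ refutes $\chi_n$. So $\chi_n\notin L_J$.

Consider the canonical model of $L_J$. Its points are the prime theories containing $L_J$, ordered by reverse inclusion, with the inconsistent theory as $0$. By the disjunction property, its top is $L_J$ itself. So it is $L_J$-exact, by the identity substitution, and it refutes $\chi_n$.

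Let $K'$ be a substitution instance of this model that is an input. By Lemma 3, $K'$ is exact. Take $Z_0=0$ and $Z_2=1$, and let $Z_1$ be a maximal consistent theory. The point $Z_i$ has state $i$.

Fix a nonzero point $w$ of $G_n$ and a depth $m$. By Proposition 6, $w$ is $\equiv_m$ to a point $(u,Z_i,h)$ of $G(D_m,K')$. After deleting zero coordinates, the cone at this point is a combination of finite stemmed models and possibly $K'$. It is exact by Lemma 3. Since $m$ was arbitrary, the cone at $w$ is exact. By Lemma 3 again, every member of $\mathcal C_J$ is $L_J$-exact.

Now suppose $\varphi\to\psi\notin L_J$. Some member of $\mathcal C_J$ supports $\varphi$ and refutes $\psi$. By exactness, there is a substitution $\sigma$ with $\sigma\varphi\in L_J$ and $\sigma\psi\notin L_J$. Thus $L_J$ is structurally complete. ∎

Uniqueness already fails at this point. If machine $n$ does not halt, then $\chi_n\in\mathsf{ML}\setminus L_{\{n\}}$. It remains to find an independent family.

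**Lemma 10.** *For finite $J$, the relation $\varphi\notin L_J$ is recursively enumerable in $\varphi$ and $J$. If all machines in $J$ halt, then $L_J=\mathsf{ML}$.*

*Proof.* By persistence, $\varphi\notin L_J$ iff $\varphi$ is refuted by a combination of team models of size one and whole models $G_n$ with $n\in J$. Only the finite part of the recipe concerning the variables of $\varphi$ matters. By Lemma 2, checking a given recipe reduces to finitely many questions of the form $G_n\models\psi$.

If $\psi$ has depth at most $m$, Proposition 6 gives
$$G_n\models\psi\iff G(D_m,D_m)\models\psi .$$
The model on the right is finite and computable from $n$ and $m$. Enumerating recipes proves the first claim.

If machine $n$ halts, then by (6) some finite team model $K'$ is an input. For every $m$, the model $G(D_m,K')$ is covered by a finite team model, and it agrees with $G_n$ to depth $m$. By Lemma 2, each factor $G_n$ in a countermodel can therefore be replaced by a finite team model. This proves the second claim. ∎

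By Kleene's recursion theorem, there is a computable sequence $n_0,n_1,\dots$ such that machine $n_i$ acts as follows. Using Lemma 10, it searches, in an order independent of $i$, for a number $k$ and a finite set $E$ with
$$k\notin E\qquad\text{and}\qquad\chi_{n_k}\notin L_{\{n_j\,:\,j\in E\}}. \tag{7}$$
On finding the first such pair, it halts if $i\ne k$, and runs forever if $i=k$.

Suppose a pair satisfying (7) exists, and let $(k,E)$ be the first one found. All machines $n_j$ with $j\in E$ halt, so the logic in (7) is $\mathsf{ML}$ by Lemma 10. Machine $n_k$ does not halt, so $\chi_{n_k}\in\mathsf{ML}$ by (6). This contradicts (7). Hence no such pair exists.

Put $\theta_k=\chi_{n_k}$ and $L^I=L_{\{n_i\,:\,i\in I\}}$. If $k\in I$, then $\theta_k\notin L^I$ by Proposition 9. If $k\notin I$, then $\theta_k\in L^I$, because a countermodel would have finitely many factors and would yield a pair satisfying (7).

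By definition, $I\subseteq J$ implies $L^J\subseteq L^I$, and the formulas $\theta_k$ give the converse. Together with Proposition 9, this proves the theorem. ∎

## 7. The modal problem

Friedman's Problem 42 concerns sets $M$ of modal formulas that contain all variables, respect the Boolean connectives, and contain $\Box\alpha$ iff they contain every substitution instance of $\alpha$. Prucnal [9] showed how to pass from Problem 41 to Problem 42. We include an argument to check that distinct logics give distinct sets.

**Corollary 11.** *Problem 42 has $2^{\aleph_0}$ solutions that contain Grzegorczyk's logic.*

*Proof.* Let $L=L^I$, let $\Lambda$ be its greatest modal companion, and let $T$ be the Gödel translation. We use three standard facts [2, Chapters 9 and 15]:

- $\Lambda$ contains Grzegorczyk's logic;
- $\Lambda$ is the modal logic of the free Boolean extension of the Lindenbaum algebra of $L$;
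- $\Lambda$ inherits the disjunction property from $L$: if $\bigvee_j\Box\alpha_j\in\Lambda$, then some $\alpha_j\in\Lambda$.

The variables together with $\{\neg\Box\alpha:\alpha\notin\Lambda\}$ form a $\Lambda$-consistent set. Otherwise, some formula $\bigwedge_i p_i\to\bigvee_j\Box\alpha_j$ lies in $\Lambda$, with every $\alpha_j\notin\Lambda$. Apply all substitutions that negate some of the $p_i$. The resulting antecedents are exhaustive, so the disjunction property puts one of these instances of some $\alpha_j$ in $\Lambda$. These substitutions are invertible up to equivalence, a contradiction.

Let $M$ be a maximal $\Lambda$-consistent extension of this set. Then $\Box\alpha\in M$ iff $\alpha\in\Lambda$, and in that case every instance of $\alpha$ is in $M$.

Suppose $\alpha\notin\Lambda$. By the second fact, $\alpha$ has an instance outside $\Lambda$ that is equivalent to a Boolean combination of Gödel translations. This instance implies some $T\varphi\to T\psi$ with $\varphi\to\psi\notin L$. Choose $\sigma$ with $\sigma\varphi\in L$ and $\sigma\psi\notin L$. Substituting $T\sigma p$ for each $p$ gives an instance of $\alpha$ that implies $T\sigma\psi$ over $\Lambda$. Since $T\sigma\psi$ is equivalent to $\Box T\sigma\psi$, this instance is not in $M$.

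So $M$ solves Problem 42. Finally, $L=\{\varphi:T\varphi\in M\}$, so distinct logics give distinct solutions. ∎
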